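# Stable sets in positive entropy systems beyond invariant orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Xu and Yi showed that positive entropy forces chaotic Cantor sets inside $S$-stable sets, for certain semigroups $S$ in certain left-ordered amenable groups. We prove this for arbitrary countable amenable groups, under a weaker hypothesis on $S$ that requires no invariant order. We also treat sets $S$ that are not semigroups and that may be two-sided. The result is new for $\mathbb Z$: almost every point has a Cantor set of points asymptotic to it in forward time and also along a prescribed lacunary sequence of negative times. Counterexamples show that several of our hypotheses are sharp.

## 1. Introduction

Throughout, $G$ is a countably infinite amenable group acting continuously on a compact metric space $(X,d)$, and $\mu$ is an ergodic invariant measure of positive entropy. Let $\Pi$ be the Pinsker $\sigma$-algebra and $\mu=\int\nu_x\,d\mu(x)$ the disintegration over $\Pi$. For infinite $S\subset G$, put
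$$W_S(x)=\{y:\ d(sx,sy)\to0\text{ as }s\to\infty\text{ in }S\},$$
where $s\to\infty$ means leaving every finite set. A set $M\subset X$ is *$(T,\delta)$-chaotic* if any distinct $y,z\in M$ satisfy $\liminf_{T\ni t\to\infty}d(ty,tz)=0$, and $d(ty,tz)>\delta$ for infinitely many $t\in T$.

We study two conclusions.

- **(D)** For a.e. $x$, the set $W_S(x)\cap\operatorname{supp}\nu_x$ is dense in $\operatorname{supp}\nu_x$.
- **(C$_T$)** For a.e. $x$ there is $\delta>0$ such that $W_S(x)$ contains a $(T,\delta)$-chaotic Cantor set.

Say that $T$ *escapes* $S$ if $T\not\subset KS$ for every finite $K\subset G$. This is necessary for (C$_T$), because $W_S(x)\subset W_{KS}(x)$.

### Previous results

For $G=\mathbb Z$ and $S=\mathbb N$, nontrivial stable sets were found by Blanchard, Host and Ruette [BHR]. For $S=\mathbb Z$, all stable sets may be trivial (Lind and Schmidt [LS]).

Huang, Xu and Yi [HXY] assume that

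1. $G$ has a left-invariant order;
2. conjugation by each term of some cofinal sequence preserves the order;
3. $S$ has only finitely many elements below any given element.

They prove that $W_S(x)\ne\{x\}$ a.e. For generating semigroups $S$ satisfying further order conditions, they prove (C$_{S^{-1}}$) with $\delta$ independent of $x$.

Bułatek, Kamiński and Szymański [BKS] also obtained asymptotic pairs for orderable amenable groups. Huang and Jin [HJ] proved (D) for bi-ordered groups under condition 3. For arbitrary amenable $G$, Downarowicz and Więcek [DW] proved that there is an asymptotic pair along almost every order of a multiorder, that is, of an invariant random order of type $\mathbb Z$. Their exceptional set of orders depends on the system.

Chaos along arbitrary sequences is known for amenable groups (Huang, Li and Ye [HLY]) and for sofic groups (Liu [L]). Those results do not place the chaotic set inside a stable set.

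### New results

A random total order $\prec$ on $G$, or a random subset $D\subset G$, is *invariant* if its law is invariant under right translations. We write $A\prec g$ if $a\prec g$ for all $a\in A$. For $C\subset G$ let
$$b(C)=\sup_D\ \mathbf P(e\in D,\ C\cap D=\emptyset),$$
the supremum being over invariant random sets.

**Definition.** A set $S\subset G$ is:

- *one-sided* if, for some invariant random order, with positive probability
$$\text{for every }g\in G,\quad gs\prec e\ \text{ for all but finitely many }s\in S;\tag{1}$$
- *strongly one-sided* if this probability can be taken to be $1$;
- *$\rho$-thin* if for every finite $K$ there is a cofinite $S'\subset S$ with $b(KS')>\rho$, and *thin* if it is $\rho$-thin for some $\rho>0$;
- *receding* if it is the union of a one-sided set and a thin set, either of which may be empty.

**Theorem A.** *Let $S\subset G$ be infinite and receding.*

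1. *(D) holds, and (C$_T$) holds for some $T$ depending only on $S$. In particular, almost every $S$-stable set contains a Cantor set.*
2. *If $S$ is strongly one-sided, then (C$_T$) holds for every infinite $T\subset S^{-1}$.*
3. *If $S$ is a semigroup and $T\subset S^{-1}$, then (C$_T$) holds if and only if $T$ escapes $S$. The set $T=S^{-1}$ always escapes $S$. For this $T$, if $S$ generates $G$, then $\delta$ can be chosen independently of $x$.*

**Theorem B.** *For almost every order $\prec$ of any multiorder, (D) and (C$_T$) hold with $S=\{g:g\prec e\}$ and $T=\{g:e\prec g\}$.*

Reversing the order interchanges past and future. So Theorem B replaces the asymptotic pair of [DW] by a chaotic Cantor set in almost every stable set.

A finitely generated torsion-free nilpotent group has a central series $G=G_0>\dots>G_m=\{e\}$ with $G_i/G_{i+1}\cong\mathbb Z$. Fix these isomorphisms. In the associated *lexicographic order*, an element of $G_i\setminus G_{i+1}$ is positive if its image in $\mathbb Z$ is positive.

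**Theorem C.**

1. *If $G$ has a left-invariant order in which $\{s\in S:s<g\}$ is finite for every $g$, then $S$ is strongly one-sided.*
2. *Every well-ordered subset of a lexicographically ordered nilpotent group is strongly one-sided.*
3. *Let $\Lambda=\{l_n\}$ be an infinite set of positive integers with $l_{n+1}/l_n\ge q>1$. Then $S=\mathbb N\cup(-\Lambda)\subset\mathbb Z$ is receding, and (C$_T$) holds if and only if $T$ escapes $S$.*
4. *Let $V\subset\mathbb R^d$ be closed and convex and contain no line, and let $S=V\cap\mathbb Z^d$ be infinite. Then (C$_T$) holds whenever $\sup_{t\in T}\operatorname{dist}(t,V)=\infty$. In particular, for $S=\mathbb Z_+^d$ it holds if and only if $T$ escapes $S$.*

Theorems A and C(1) contain both main theorems of [HXY] and remove their conjugation hypothesis. Theorem A also applies to groups with torsion. For example, the standard basis of $\bigoplus_{\mathbb N}\mathbb Z/2$ is thin: take for $D$ a random level set of $\sum_{i>n}x_i$, with $n$ large.

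Theorem C(2) covers the semigroup of *all* unipotent upper triangular matrices with nonnegative integer entries. In [HXY] the entries must be bounded by powers of one distinguished entry. For matrices of size at least $3$, no left order makes the full semigroup satisfy their hypothesis. Indeed, the powers of the central generator $c$ would be cofinal, so $g\mapsto\max\{n:c^n\le g\}$ would be a quasimorphism unbounded on $\langle c\rangle$. This is impossible, since $G$ is amenable and $c$ is a commutator.

Call an infinite set $S$ *bad* if some system of positive topological entropy has $W_S(x)=\{x\}$ for all $x$. By Theorem A and the variational principle, receding sets are not bad.

**Theorem D.**

1. *Let $\Theta$ be a nonempty closed subset of the unit sphere of $\mathbb R^d$. There is a bad $S\subset\mathbb Z^d$ with all its limit directions in $\Theta$ if and only if $\Theta$ lies in no open hemisphere.*
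2. *For any positive $\varepsilon_n\to0$ there are positive integers with $l_{n+1}/l_n\ge1+\varepsilon_n$ such that $\{\pm l_n\}$ is bad. Thus the growth condition in Theorem C(3) is optimal.*
3. *The set $\{\pm p:p\text{ prime}\}$ is bad.*
4. *There is a bad $S\subset\mathbb Z$ such that, for every finite $K$, some cofinite $S'\subset S$ has $b(K+S')>0$. Thus the constant in the definition of thinness cannot be allowed to depend on $K$.*

We do not claim that every non-receding set is bad.

The main new step is Proposition 3. It replaces the Rokhlin–Sinai excellent partitions used in [BHR, HXY] by random orders on pairs (group element, resolution), which are rearranged at every scale.

## 2. An entropy estimate

We use $\mathbf P$ and $\mathbf E$ for auxiliary randomness, which is always independent of the point of $X$. For a finite partition $\alpha$, write $\alpha^A=\bigvee_{g\in A}g^{-1}\alpha$ and
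$$\bar H(\alpha)=H_\mu(\alpha\mid\Pi),\qquad \bar H(\alpha\mid\mathcal F)=H_\mu(\alpha\mid\mathcal F\vee\Pi).$$

**Lemma 1.** *For finite nonempty $F\subset G$ and $\eta>0$, there are a finite set $L$ and an invariant random partition of $G$ into tiles such that the tile of each $g$ lies in $Lg$, and $F$ lies in one tile with probability at least $1-\eta$.*

*Proof.* By amenability, choose a finite nonempty $Q$ with $|\bigcap_{f\in F}Qf|\ge(1-\eta)|\bigcup_{f\in F}Qf|$. Give the elements of $G$ independent uniform labels in $[0,1]$. Put $g$ and $g'$ in the same tile if $Qg$ and $Qg'$ have the same element of least label. Take $L=Q^{-1}Q$. ∎

The next lemma is a percolation analogue of the mixing theorem of Rudolph and Weiss [RW].

**Lemma 2.** *For a finite partition $\alpha$ and $\varepsilon>0$, there is $p>0$ such that a Bernoulli random set $U\subset G$ of density $p$ satisfies $\mathbf E\,\bar H(\alpha\mid\alpha^U)\ge\bar H(\alpha)-\varepsilon$.*

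*Proof.* Let $U_1,U_2,\dots$ be independent Bernoulli sets, with $U_m$ of density $2^{-m}$. Work on the product of $X$ with their probability space. Let $\zeta_m$ be the partition recording whether $e\in U_m$ and, if so, the atom of $\alpha$ containing $x$. Then $\sum_m H(\zeta_m)<\infty$.

The factor $\mathcal Z_m=\Pi\vee\bigvee_{l\ge m}\zeta_l^G$ has entropy at most $\sum_{l\ge m}H(\zeta_l)$. So $\mathcal Z=\bigcap_m\mathcal Z_m$ has zero entropy. Also $\mathcal Z_m\subset\mathcal B_X\otimes\sigma(U_l:l\ge m)$, so independence and the zero–one law give $\mathcal Z\subset\mathcal B_X$ modulo null sets. Hence $\mathcal Z=\Pi$. By martingale convergence,
$$\mathbf E\,\bar H(\alpha\mid\alpha^{U_m})=H(\alpha\mid\Pi\vee\zeta_m^G)\ge H(\alpha\mid\mathcal Z_m)\to\bar H(\alpha).\qquad∎$$

**Proposition 3.** *Let $\alpha$ and $\beta_1\le\beta_2\le\cdots$ be finite partitions, and let $\varepsilon,\rho\in(0,1)$. There are finite sets $K_1\subset K_2\subset\cdots$ and numbers $\varepsilon_n>0$ with the following property.*

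*Let a random order $\prec$ and random sets $E_n$ be jointly invariant, with $\mathbf P(e\in E_n)\le\varepsilon_n$. Let $C_n\subset G$ satisfy $b(K_nC_n)>\rho$. Put*
$$J_n=\{g:K_ng\prec e\}\cup E_n\cup C_n .$$
*Then*
$$\mathbf E\,\bar H\Big(\alpha\Bigm|\bigvee_{n\ge1}\beta_n^{J_n}\Big)\ge\bar H(\alpha)-\varepsilon.$$

*Proof.* Replacing $\beta_n$ by $\beta_n\vee\alpha$, we may assume $\alpha\le\beta_1$. Take $p$ and $U$ from Lemma 2 with error $\varepsilon/2$.

A *site over $g$* is a pair $(g,i)$ with $i\ge0$. For $i\ge1$ put $\xi_{(g,i)}=g^{-1}\beta_i$. Let $\xi_{(g,0)}$ be $g^{-1}\alpha$ if $g\in U$, and the trivial partition otherwise. Write $\xi_V=\bigvee_{v\in V}\xi_v$, $[n]=\{0,\dots,n\}$, and
$$H_n(F)=\mathbf E\,\bar H(\xi_{F\times[n]}).$$
For $n\ge1$ we have $\xi_{F\times[n]}=\beta_n^F$, which is not random.

**Step 1: a conservation law.** A *schedule of depth $n$* is a random total order $<$ on $G\times[n]$ that is jointly invariant with $U$. Schedules exist: order the sites by independent uniform labels. The *entropy function* of a schedule is
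$$f(v)=\bar H(\xi_v\mid\xi_{\{w:\,w<v\}}).$$
If $V$ and $V'$ are finite sets of sites and all of $V'$ precedes all of $V$, the chain rule gives
$$\sum_{v\in V}f(v)\le\bar H(\xi_V\mid\xi_{V'}).\tag{2}$$

We claim that, along any left Følner sequence,
$$\sum_{i\in[n]}\mathbf E f(e,i)=\lim\frac{H_n(F)}{|F|}=:h_n.\tag{3}$$
In particular, the left side does not depend on the schedule. This is a form of Kieffer's random-order formula; see [AMR].

By (2) and invariance, the left side is at most $H_n(F)/|F|$ for every $F$. Conversely, for finite $W\subset G$, define $f^W(g,i)$ by conditioning only on the earlier sites over $Wg$. Expand $\bar H(\xi_{F\times[n]})$ by the chain rule in the order $<$. The term of $(g,i)$ is at most $f^W(g,i)$ whenever $Wg\subset F$, and all terms are uniformly bounded. Hence
$$\limsup H_n(F)/|F|\le\sum_i\mathbf Ef^W(e,i).$$
Letting $W\uparrow G$ proves (3).

**Step 2: the constants.** Put $\eta_n=\varepsilon p\rho^n2^{-n}/10$. Choose a finite set $F_n$ and $\varepsilon_n>0$ with
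$$\big|H_i(F_n)/|F_n|-h_i\big|\le\eta_n\quad(i=n-1,n),\qquad \varepsilon_n|F_n|H_\mu(\beta_n)\le\eta_n .$$
Let $L_n$ be given by Lemma 1 for $(F_n,\varepsilon_n)$. Set $K_0=\{e\}$ and
$$K_n=K_{n-1}F_nF_n^{-1}\cup L_n.$$
None of these choices depends on $\prec$, $E_n$ or $C_n$.

Now let $\prec$, $E_n$ and $C_n$ be given. Choose an invariant random set witnessing $b(K_nC_n)>\rho$, and an independent partition from Lemma 1 for $(F_n,\varepsilon_n)$. Let $D_n$ be the union of the tiles meeting that set. Since $L_n\subset K_n$,
$$\mathbf P(e\in D_n,\ C_n\cap D_n=\emptyset)>\rho,\qquad \mathbf P(F_n\text{ meets both }D_n\text{ and }G\setminus D_n)\le\varepsilon_n.\tag{4}$$
Take $(\prec,(E_n)_n)$, $U$, $D_1$, $D_2,\dots$ to be independent. Define events
$$\Gamma_0=\{e\in U\},\qquad \Gamma_n=\Gamma_{n-1}\cap\{e\in D_n,\ C_n\cap D_n=\emptyset\}.$$
Then $\mathbf P(\Gamma_n)\ge p\rho^n$.

Put $J_0=\{g:g\prec e\}$. We construct schedules $<_n$ of depth $n$, depending equivariantly on $\prec$, the $E_i$ and $D_1,\dots,D_n$, such that
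$$\text{on }\Gamma_n,\qquad (g,i)<_n(e,0)\quad\text{for all }i\in[n],\ g\in J_i.\tag{5}$$
Let $f_n$ be the entropy function of $<_n$, and put $m_n=\mathbf E[f_n(e,0)\mid\Gamma_n]$.

Let $<_0$ be $\prec$. Since $U\setminus\{e\}$ is independent of $\Gamma_0$, Lemma 2 gives $m_0\ge\bar H(\alpha)-\varepsilon/2$. Given $<_{n-1}$, write $F=F_n$ and $D=D_n$, and perform the next two steps.

**Step 3: inserting level $n$.** For $g\in E_n$, place $(g,n)$ before all old sites. For $g\notin E_n$, place it after the last old site over $FF^{-1}g$ and before all later old sites. Order new sites in the same gap by $\prec$. Let $f'$ be the entropy function of the resulting schedule.

Suppose $K_ng\prec e$. Then $FF^{-1}g\subset J_i$ for all $i<n$. So on $\Gamma_{n-1}$ the site $(g,n)$ precedes $(e,0)$. This also holds for $g\in E_n$.

If $F\cap E_n=\emptyset$, then $F\times[n-1]$ precedes $F\times\{n\}$. The complementary event has probability at most $|F|\varepsilon_n$. By (2) and invariance,
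$$\mathbf Ef'(e,n)\le\frac{H_n(F)-H_{n-1}(F)}{|F|}+|F|\varepsilon_nH_\mu(\beta_n)\le h_n-h_{n-1}+3\eta_n.$$
On old sites we have $f'\le f_{n-1}$. Applying (3) to both schedules gives
$$\mathbf E\,|f_{n-1}(e,0)-f'(e,0)|\le h_{n-1}-h_n+\mathbf Ef'(e,n)\le3\eta_n.\tag{6}$$

**Step 4: rearranging.** Obtain $<_n$ by moving all sites over $G\setminus D$ before all sites over $D$, keeping the order within each of these two classes. Sites over $D$ only gain predecessors, so $f_n\le f'$ there. On $\Gamma_n$, the predecessors of $(e,0)$ now include $C_n\times\{n\}$. This proves (5).

Put $u(g)=\sum_if_n(g,i)$ and $u'(g)=\sum_if'(g,i)$. By (2), $u(g)\le H_\mu(\beta_n)$. By (2), (4) and invariance,
$$\begin{aligned}
\mathbf E[1_{e\notin D}\,u(e)]=\frac1{|F|}\mathbf E\sum_{g\in F\setminus D}u(g)
&\le\mathbf P(F\cap D=\emptyset)\frac{H_n(F)}{|F|}+\varepsilon_nH_\mu(\beta_n)\\
&\le\mathbf P(e\notin D)h_n+2\eta_n.
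\end{aligned}$$
By (3), it follows that $\mathbf E[1_{e\in D}u(e)]\ge\mathbf P(e\in D)h_n-2\eta_n$. On the other hand, $u'$ is independent of $D$, so $\mathbf E[1_{e\in D}u'(e)]=\mathbf P(e\in D)h_n$. Since $f_n\le f'$ over $D$, we get
$$\mathbf E\big[1_{e\in D}\,|f'(e,0)-f_n(e,0)|\big]\le2\eta_n.\tag{7}$$

**Step 5: conclusion.** Independence of $D_n$ gives $\mathbf E[f'(e,0)\mid\Gamma_n]=\mathbf E[f'(e,0)\mid\Gamma_{n-1}]$. So (6) and (7) yield
$$m_n\ge m_{n-1}-\frac{5\eta_n}{p\rho^n}=m_{n-1}-\varepsilon2^{-n-1}.$$
Hence $m_n\ge\bar H(\alpha)-\varepsilon$ for all $n$.

By (5), on $\Gamma_n$ we have $f_n(e,0)\le\bar H(\alpha\mid\bigvee_{i=1}^n\beta_i^{J_i})$. The right side is independent of $\Gamma_n$, so its unconditional expectation is at least $m_n$. Let $n\to\infty$. ∎

## 3. From entropy to chaos

Fix finite Borel partitions $\{X\}=\gamma_0\le\gamma_1\le\cdots$ with diameters tending to $0$. A *rate* on $S$ is a function $r:S\to\{0,1,\dots\}$ with finite sublevel sets. Put
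$$\mathcal A(r)=\Pi\vee\bigvee_{s\in S}s^{-1}\gamma_{r(s)},\qquad I(\alpha;r)=\bar H(\alpha)-H_\mu(\alpha\mid\mathcal A(r)).$$
The quantity $I(\alpha;r)$ is a conditional mutual information. It is nonnegative, and increasing in both $\alpha$ and $r$. By Pinsker's inequality, every $\alpha$-measurable $f$ with $|f|\le1$ satisfies
$$\|\mathbb E(f\mid\mathcal A(r))-\mathbb E(f\mid\Pi)\|_1\le\sqrt{2I(\alpha;r)}.\tag{8}$$

Let $\mu_x^r$ be the conditional measures of $\mu$ over $\mathcal A(r)$. For a.e. $x$, the measure $\mu^r_x$ is carried by the closed set
$$\{y:d(sx,sy)\le\operatorname{diam}\gamma_{r(s)}\text{ for all }s\in S\}.$$
Since also $\Pi\subset\mathcal A(r)$,
$$\operatorname{supp}\mu_x^r\subset W_S(x)\cap\operatorname{supp}\nu_x\quad\text{for a.e. }x.\tag{9}$$

The next lemma uses relative products and Mycielski's theorem, as do [HXY, HLY, L].

**Lemma 4.** *Let $r_j$ be rates on an infinite set $S$.*

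(a) *If $I(\gamma_m;r_j)\to0$ for every $m$, then (D) holds.*

(b) *Suppose $t_j\in T$, $t_j\to\infty$, $\min r_j\to\infty$, and $I(t_j^{-1}\gamma_m;r_j)\to0$ for every $m$. Then (C$_T$) holds.*

(c) *If, in (b), $S$ is a semigroup generating $G$ and $T=S^{-1}$, then $\delta$ can be chosen independently of $x$.*

*Proof.* (a) By (8), $\mathbb E(f\mid\mathcal A(r_j))\to\mathbb E(f\mid\Pi)$ in $L^1$ for every continuous $f$. Along a subsequence, therefore, $\mu_x^{r_j}\to\nu_x$ weakly for a.e. $x$. Now use (9).

(b) The function $r=\min_jr_j$ is a rate, because $\min r_j\to\infty$. Put $\lambda_x=\mu_x^r\times\mu_x^r$. For a bounded Borel function $\Psi$ on $X^2$, put $\bar\Psi(x)=\int\Psi\,d(\nu_x\times\nu_x)$. We claim that, for bounded Borel $\Phi$ and continuous $\Psi$,
$$\iint\Phi(y,z)\big[\Psi(t_jy,t_jz)-\bar\Psi(t_jx)\big]\,d\lambda_x(y,z)\,d\mu(x)\to0.\tag{10}$$

Fix $s_0\in S$. Approximate $\Phi$ in $L^1(\int\lambda_x\,d\mu)$ and $\Psi$ uniformly. This reduces (10) to the case $\Phi=u_1\otimes u_2$, $\Psi=f_1\otimes f_2$, where the $u_i$ are $s_0^{-1}\gamma_m$-measurable and the $f_i$ are $\gamma_m$-measurable. We have $\mathcal A(r)\subset\mathcal A(r_j)$, and $u_i$ is $\mathcal A(r_j)$-measurable for large $j$. Conditioning first on $\mathcal A(r_j)$ and using (8), we get
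$$\big\|\mathbb E\big(u_i\cdot (f_i\circ t_j)\mid\mathcal A(r)\big)-\mathbb E(u_i\mid\mathcal A(r))\cdot\big(\mathbb E(f_i\mid\Pi)\circ t_j\big)\big\|_1\to0.$$
Multiplying these uniformly bounded functions for $i=1,2$ proves (10).

Let $\Psi\ge0$ be continuous, and put
$$N_J=\{(y,z):\Psi(t_jy,t_jz)=0\text{ for all }j\ge J\}.$$
Taking $\Phi=1_{N_J}$ in (10) gives $\int\lambda_x(N_J)\bar\Psi(t_jx)\,d\mu\to0$. Since $\mu$ is invariant, it follows that $\mu\{x:\lambda_x(N_J)>\eta\}\le\mu\{\bar\Psi\le\eta\}$ for all $\eta>0$. Let $\eta\to0$ and $J\to\infty$. We obtain:

(∗) *For $x$ outside a set of measure at most $\mu\{\bar\Psi=0\}$, $\lambda_x$-almost every pair satisfies $\Psi(t_jy,t_jz)>0$ for infinitely many $j$.*

For $\Psi=(\eta-d)_+$ we have $\bar\Psi>0$ everywhere. So for a.e. $x$, $\lambda_x$-almost every pair satisfies $\liminf_jd(t_jy,t_jz)=0$.

The set of $x$ for which $\nu_x$ is a point mass is invariant. It is not conull, since the entropy is positive, so it is null. Thus for $\Psi=(d-\delta)_+$ we have $\mu\{\bar\Psi=0\}\to0$ as $\delta\to0$.

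By (∗), for a.e. $x$ there is $\delta>0$ such that the relation
$$\{(y,z):\ \liminf_jd(t_jy,t_jz)=0,\ \ d(ty,tz)>\delta\text{ for infinitely many }t\in T\}\tag{11}$$
has full $\lambda_x$-measure. It misses the diagonal, so $\mu_x^r$ is nonatomic and $Y=\operatorname{supp}\mu_x^r$ is perfect. The relation meets $Y^2$ in a dense $G_\delta$ set. By Mycielski's theorem [HXY, Lemma 5.1], $Y$ contains a Cantor set all of whose distinct pairs lie in (11). Finally, $Y\subset W_S(x)$ by (9).

(c) Choose $\delta>0$ such that $Z=\{x:\operatorname{diam}\operatorname{supp}\nu_x>\delta\}$ has positive measure. Every element of $S$ maps $\bigcup_{s\in S}sZ$ into itself. This union is therefore $G$-invariant modulo null sets, hence conull.

For finite $B\subset S$, let
$$\Psi_B(y,z)=\sum_{s\in B}\big(d(s^{-1}y,s^{-1}z)-\delta\big)_+.$$
Then $\bar\Psi_B>0$ a.e. on $\bigcup_{s\in B}sZ$. Apply (∗) to $\Psi_B$ and let $B\uparrow S$. For each $s\in B$, the elements $s^{-1}t_j$ lie in $S^{-1}$ and tend to infinity. So (11), with this fixed $\delta$, has full $\lambda_x$-measure for a.e. $x$. Conclude as in (b). ∎

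## 4. Proofs of Theorems A and B

Intersecting independent random sets shows that $b(C\cup C')\ge b(C)b(C')$. Replacing $D$ by $gD$ shows that $b(gCg^{-1})=b(C)$. In particular, right translates of $\rho$-thin sets are $\rho$-thin.

Call $R\subset G$ *$(K,\rho)$-remote* if $R=A\cup C$, where

- for some invariant random order, with probability greater than $\rho$, both $KA\prec e$ and (1) holds for $A$;
- $b(KC)>\rho$ and $C$ is $\rho$-thin.

This property passes to subsets of $R$ and of $K$, and it implies $e\notin KR$.

A sequence $(t_j)$ is *transverse* to an infinite set $S$ if there is $\rho>0$ such that, for every finite $K$, the set $St_j^{-1}$ is $(K,\rho)$-remote for all large $j$. In that case $t_j\notin KS$ eventually, so $t_j\to\infty$.

**Lemma 5.** *Given $N\ge1$ and $\rho\in(0,1)$, there is a finite $K$ such that every $(K,\rho)$-remote set carries a rate $r\ge N$ with $I(\gamma_N;r)\le1/N$. Consequently, (C$_T$) holds whenever $T$ contains a sequence transverse to $S$.*

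*Proof.* Apply Proposition 3 with $\alpha=\gamma_N$, $\beta_n=\gamma_n$ and $\varepsilon=\rho/N$, and take $K=K_N$. Let $R=A\cup C$ be $(K,\rho)$-remote.

For $n\le N$ put $A_n=A$ and $C_n=C$. For $n>N$ choose cofinite sets $A_n\subset A$ and $C_n\subset C$ so that
$$\mathbf P(K_nA_n\prec e\text{ for all }n)>\rho,\qquad b(K_nC_n)>\rho.$$
The first condition can be met because, by (1), the probability lost at each $n>N$ can be made arbitrarily small. Shrink these sets so that each $s\in R$ lies in only finitely many of them.

Then $r(s)=\max\{n:s\in A_n\cup C_n\}$ is a rate with $r\ge N$. Take $E_n=\emptyset$. With probability greater than $\rho$, we have $\mathcal A(r)\subset\Pi\vee\bigvee_n\gamma_n^{J_n}$. Proposition 3 therefore gives $\rho\,I(\gamma_N;r)\le\rho/N$.

If $R=St^{-1}$, define $r'(s)=r(st^{-1})$ on $S$. Then $\mathcal A(r')=t^{-1}\mathcal A(r)$, so $I(t^{-1}\gamma_N;r')\le1/N$. Along a transverse sequence we can let $N\to\infty$ slowly, and Lemma 4(b) applies. ∎

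**Proof of Theorem A(1).** Write $S=S_1\cup S_2$, where (1) holds for $S_1$ with probability greater than $\rho>0$ and $S_2$ is $\rho$-thin. For each finite nonempty $K$ there is a finite nonempty $B\subset S$ such that
$$S\setminus B=(S_1\setminus B)\cup(S_2\setminus B)\quad\text{is }(K,\rho)\text{-remote}.\tag{12}$$
Extend the rates of Lemma 5 by $0$ on $B$. Lemma 4(a) then gives (D).

It remains to find a transverse sequence. Fix $K$ and $B$, and take independent $\prec$ and $D$ witnessing (12). Let $\Gamma$ be the event that (1) holds for $S_1$ and
$$K(S_1\setminus B)\prec e,\qquad e\in D,\qquad K(S_2\setminus B)\cap D=\emptyset.$$
Its probability $p$ exceeds $\rho^2$. Let $\Gamma_t$ be the same event with all group elements multiplied on the right by $t$.

Infinitely many $t$ satisfy $\mathbf P(\Gamma\cap\Gamma_t)\ge p^2/2$. Otherwise, for every $m$, some $m$ translates of $\Gamma$ would have pairwise intersections of probability less than $p^2/2$. Cauchy–Schwarz would then give $m^2p^2\le mp+m^2p^2/2$, which fails for large $m$. Interchanging $t$ and $t^{-1}$ if necessary, we obtain infinitely many $t$ with
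$$\mathbf P(\Gamma\cap\Gamma_t\cap\{e\prec t\})\ge p^2/4.$$
On this event $t\in D$, and everything preceding $e$ precedes $t$. Translating by $t^{-1}$, we see that $A=(S_1\setminus B)t^{-1}$ satisfies the first condition of remoteness with probability at least $p^2/4$. Likewise $b(K(S_2\setminus B)t^{-1})\ge p^2/4$.

Moreover, $b(KBt^{-1})\ge1/8$ for all but finitely many $t$. To see this, apply Lemma 1 to $(KB,1/2)$ and select tiles by independent fair coins. If $t\notin LKB$, then with probability at least $1/8$ the selected set contains $t$ and misses $KB$.

Thus, for suitable $t$, the set $St^{-1}=A\cup(S_2\cup B)t^{-1}$ is $(K,\rho^4/32)$-remote. Letting $K\uparrow G$ produces a transverse sequence. ∎

**Proof of Theorem A(2).** Given $K$, choose a finite $B$ with $\mathbf P(K(S\setminus B)\prec e)>3/4$. For $t=s^{-1}$, invariance and (1) give
$$\mathbf P\big(KB\cup\{e\}\prec t\big)=\mathbf P\big((KB\cup\{e\})s\prec e\big)\to1\qquad(s\to\infty\text{ in }S).$$
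So for all but finitely many $t\in S^{-1}$, with probability greater than $1/2$ we have both $KS\cup\{e\}\prec t$ and (1). Then $St^{-1}$ is $(K,1/2)$-remote. Hence every injective sequence in $S^{-1}$ is transverse. ∎

**Proof of Theorem A(3).** If $t\in S^{-1}\setminus B^{-1}S$, then $St^{-1}\subset S\setminus B$. By (12), every $T\subset S^{-1}$ escaping $S$ contains a transverse sequence. By Lemmas 5 and 4(c), it only remains to show that $S^{-1}$ escapes $S$.

Suppose $S^{-1}\subset KS$, with $K$ finite and $e\in K$. If some $s\in S$ has infinite order, put $H=\langle s\rangle$. Otherwise $S$ is a group, and we put $H=S$. In either case $H$ is an infinite subgroup contained in $KS\cup\{e\}$, so $H$ is receding.

By (12), there are a cofinite subset $A\cup C$ of $H$ and independent $\prec$ and $D$ such that
$$\Gamma=\{A\prec e,\ e\in D,\ C\cap D=\emptyset\}$$
has positive probability. By Poincaré recurrence, some $h$ with $h,h^{-1}\in A\cup C$ has $\mathbf P(\Gamma\cap\Gamma_h)>0$. On this event $e,h\in D$, so $h,h^{-1}\notin C$. Hence $h,h^{-1}\in A$, which gives both $h\prec e$ and $e\prec h$. This is a contradiction. ∎

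**Proof of Theorem B.** Enumerate $G$ as $\cdots\prec g_{-1}\prec g_0=e\prec g_1\prec\cdots$. Recentering the order at $g_1$ is a bijection of the space of orders that is piecewise a translation. It therefore preserves the law of $\prec$; see also [DOWZ, Theorem 3.5].

Fix $N$, and apply Proposition 3 with $\alpha=\gamma_N$, $\beta_n=\gamma_n$, $\varepsilon=2^{-N}$, $\rho=1/2$ and $C_n=\emptyset$. Choose integers $1\le a_1<a_2<\cdots$ so large that the invariant random sets
$$E_n=\{g_i:\ K_ng_i\prec g_{i+a_n}\text{ fails}\}$$
satisfy $\mathbf P(e\in E_n)\le\varepsilon_n$. Then $g_{-i}\in J_n$ whenever $i\ge a_n$.

Let $\ell(i)=\#\{n:a_n\le i\}$. The rate $r_N(g_{-i})=\ell(i)$ on $S$ satisfies $\mathbf E\,I(\gamma_N;r_N)\le2^{-N}$. Now recenter at $t_N=g_{a_N}$. The rate $r_N'(g_{-i})=\ell(i+a_N)\ge N$ on $S$ then satisfies $\mathbf E\,I(t_N^{-1}\gamma_N;r'_N)\le2^{-N}$.

These bounds are summable in $N$, so both informations tend to $0$ almost surely. Since $a_N\ge N$, we have $t_N\to\infty$. Apply Lemma 4(a) and (b). ∎

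## 5. Proof of Theorem C

**Part 1.** Define $a\prec b$ if $a^{-1}<b^{-1}$. This order is right-invariant, and $gs\prec e$ is equivalent to $g^{-1}<s$. ∎

**Part 2.** A *height* is a random function $\phi:G\to\mathbb Z$ such that $\phi(\,\cdot\,g)-\phi(g)$ has the same law as $\phi$ for every $g$. In particular $\phi(e)=0$. Say that $\phi$ *diverges on $S$* if almost surely, for every $g$, we have $\phi(gs)\to+\infty$ as $s\to\infty$ in $S$. In that case $S$ is strongly one-sided: order $G$ by decreasing $\phi$, and break ties by independent uniform labels.

*Claim. If some height diverges on $S$, then for any $M:G\times S\to\mathbb R$ there is a height $\psi$ such that almost surely, for each $g$, $\psi(gs)\ge M(g,s)$ for all but finitely many $s\in S$.*

Enumerate $G=\{g_1,g_2,\dots\}$, and let $\phi$ diverge on $S$. Choose finite sets $B_l\subset S$ such that, with probability at least $1-2^{-l}$,
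$$\{s\in S:\phi(g_is)\le l\}\subset B_l\quad\text{for all }i\le l.$$
Choose increasing positive integers $M_l$ with $M_l\ge M(g_i,s)$ for $i\le l$ and $s\in B_l$.

Let $w:\mathbb Z\to\mathbb Z$ be a two-sided random walk independent of $\phi$, with $w(0)=0$ and with positive steps $Y$ satisfying $\mathbf P(Y\ge M_l)=l^{-1/2}$. Then $\mathbf P(w(l)<M_l)\le e^{-\sqrt l}$. Since $w$ has stationary increments, $\psi=w\circ\phi$ is a height.

Fix $i$. By Borel–Cantelli, almost surely, for all but finitely many $s$, the number $l=\phi(g_is)$ satisfies $l\ge i$, $s\in B_l$ and $w(l)\ge M_l$. Then $\psi(g_is)\ge M(g_i,s)$. This proves the claim.

We now show, by induction on the length $m$ of the central series, that some height diverges on any given well-ordered $S$. For $m=1$, use the identity map of $\mathbb Z$.

For $m>1$, let $c$ be the positive generator of the central subgroup $G_{m-1}$. Let $\pi:G\to Q=G/\langle c\rangle$ be the quotient map, and $\sigma:Q\to G$ a set-theoretic section. The infinite amenable group $Q$ has a multiorder [DOWZ, Theorem 2.6]. Write $q^+$ for the successor of $q$ in it, and define
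$$\tau(g)=\sigma\big(\pi(g)^+\pi(g)^{-1}\big)\,g.$$
This random bijection of $G$ lifts the successor map, commutes with multiplication by $c$, and is equivariant under right translations. Every $g$ is uniquely of the form $c^n\tau^l(e)$. Put $\chi(g)=n$. The increment $\chi(ag)-\chi(g)$ is the unique $n$ with $ag\in c^n\tau^{\mathbb Z}(g)$. So $\chi$ is a height, and $\chi(cg)=\chi(g)+1$.

The set $\pi(S)$ is well-ordered. For $u\in\pi(S)$, let $s_u$ be the least element of $S\cap\pi^{-1}(u)$. Every element of $S$ has the form $c^ns_u$ with $n\ge0$. By Borel–Cantelli, there are constants $M(q,u)$ such that almost surely, for each $q\in Q$,
$$\chi(\sigma(q)s_u)+M(q,u)\to+\infty\qquad(u\to\infty\text{ in }\pi(S)).$$
The induction hypothesis and the claim give a corresponding height $\psi$ on $Q$, which we take independent of $\chi$. Then $\phi=\chi+\psi\circ\pi$ is a height on $G$. For $g=c^k\sigma(q)$,
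$$\phi(gc^ns_u)=k+n+\chi(\sigma(q)s_u)+\psi(qu).$$
This tends to $+\infty$ as $(n,u)$ leaves finite sets. ∎

**Part 3.** We use circle rotations, as in [K]. Suppose $0<c_1<c_2<\cdots$ and $c_{i+1}\ge4c_i$. By nested intervals, there is $\theta\in[\frac1{4c_1},\frac3{4c_1}]$ with $c_i\theta\in[\frac14,\frac34]\pmod 1$ for all $i$. Let $u$ be uniform on the circle, and put
$$D=\{n:u+n\theta\in[0,\tfrac18)\pmod 1\}.$$
This set shows that $b(K-\{c_i\})\ge1/8$ whenever $c_1\ge8\max_{k\in K}|k|$.

Choose $m$ with $q^m\ge4$. A set $C$ of positive integers with successive ratios at least $q$ splits into $m$ sequences as above. Hence
$$b(K-C)\ge8^{-m}\quad\text{if }\min C\ge8\max_{k\in K}|k|.$$
In particular $-C$ is $\rho$-thin with $\rho=8^{-m}/2$. Since $\mathbb N$ is one-sided, $S$ is receding.

Now suppose $\operatorname{dist}(t,S)>8\max_{k\in K}|k|$. Then $t<0$. The positive elements of $S-t$ satisfy the first condition of remoteness for the reversed order of $\mathbb Z$. The negative elements have absolute values $l_n-|t|$ with $l_n>|t|$, and their successive ratios are still at least $q$. So $S-t$ is $(K,\rho)$-remote. Every $T$ escaping $S$ therefore contains a transverse sequence, and Lemma 5 applies. ∎

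**Part 4.** The recession cone of $V$ is pointed, so some linear functional $\phi_0$ tends to $+\infty$ on $V$. Suppose $\operatorname{dist}(t,V)>\max_{k\in K}|k|$. By separation, some linear functional $\phi_1$ of norm one satisfies $\phi_1(v-t)\ge\operatorname{dist}(t,V)$ for all $v\in V$.

For small $\eta>0$, the functional $\phi_1+\eta\phi_0$ is positive on $K+S-t$ and tends to $+\infty$ on $S$. Order $\mathbb Z^d$ by its decreasing values, breaking ties at random. This shows that $S-t$ is $(K,1/2)$-remote. Apply Lemma 5. ∎

## 6. Proof of Theorem D

We impose sparse parity checks at infinitely many scales, in the spirit of the bilaterally deterministic processes of [OW].

**Lemma 6.** *Let $Q_n,R_n\subset\mathbb Z^d$ be finite, and let $V_n\subset\mathbb F_2^{Q_n}$ be subspaces of codimension $c_n$, with*
$$\kappa=\sum_nc_n\frac{1+\ln|Q_n|}{|Q_n|}<1.$$
*Suppose that, whenever $v\in V_n$ and $q\in\operatorname{supp}v$, the set $\operatorname{supp}v$ meets $q+R_n$.*

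*Then there is a $\mathbb Z^d$-system of positive entropy with the following property. If $S$ is infinite and $W_S(x)\ne\{x\}$ for some $x$, then there is a nonempty $\Delta\subset\mathbb Z^d$ such that*

(i) *$\Delta\cap(g+R_n)\ne\emptyset$ for all $g\in\Delta$ and all $n$;*

(ii) *$\Delta\cap(g+S)$ is finite for every $g\in\mathbb Z^d$.*

*In particular, $S$ is bad if $\min_{r\in R_n}|r|\to\infty$ and all the $R_n$ lie in $K+S$ for one finite set $K$.*

*Proof.* There is a periodic set $P_n$ with $P_n+Q_n=\mathbb Z^d$ and density at most $(1+\ln|Q_n|)/|Q_n|$. Indeed, in a large finite torus, choose points independently with probability $\ln|Q_n|/|Q_n|$. Each point remains uncovered with probability at most $1/|Q_n|$. Add one translate of $Q_n$ for each uncovered point.

Let $O_n$ be the finite set of translates of $P_n$. Our system consists of all $((P_n')_n,v)\in\prod_nO_n\times\mathbb F_2^{\mathbb Z^d}$ such that
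$$(v_{p+q})_{q\in Q_n}\in V_n\quad\text{for all }n\text{ and all }p\in P_n',$$
with $\mathbb Z^d$ acting by translation.

Let $Y_N$ be the subshift of all $v$ that satisfy the constraints with $n\le N$ for some choice of the $P_n'$. For fixed $P_n'$, at most $(\kappa+o(1))|F|$ of these linear equations involve a large cube $F$. Counting solutions supported in $F$ gives $h(Y_N)\ge(1-\kappa)\ln2$. Entropy is continuous along decreasing sequences of subshifts, so $\bigcap_NY_N$ has positive entropy. By compactness, it is a factor of our system.

The action on $\prod_nO_n$ is isometric, so two $S$-asymptotic points have the same first coordinate. Let $\Delta$ be the set where their second coordinates differ. Then (ii) follows from asymptoticity. Property (i) follows from linearity and $P_n'+Q_n=\mathbb Z^d$. ∎

**Part 1.** Suppose $\Theta$ lies in an open hemisphere. Then some linear functional tends to $+\infty$ on any $S$ whose limit directions lie in $\Theta$. Such an $S$ is one-sided, hence not bad.

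Otherwise $0\in\operatorname{conv}\Theta$. Choose nonzero vectors $w_0,\dots,w_{m-1}$ with directions in $\Theta$ and sum $0$, with $m$ minimal. The partial sums $p_i$, $i\in\mathbb Z/m$, are distinct and satisfy $p_{i+1}-p_i=w_i$.

We use strong powers of a directed cycle, an idea from network coding [GR]. The operator $(Mv)_i=v_i+v_{i+1}$ on $\mathbb F_2^{\mathbb Z/m}$ has rank $m-1$. Hence $V=\ker M^{\otimes k}$ has codimension $(m-1)^k$. It is defined by the equations
$$\sum_{\epsilon\in\{0,1\}^k}v_{i+\epsilon}=0,\qquad i\in(\mathbb Z/m)^k.$$
So $v_i\ne0$ implies $v_{i+\epsilon}\ne0$ for some $\epsilon\ne0$.

For each $n\ge1$, choose $k$ with $(1-1/m)^k(1+k\ln m)<2^{-n}$. For sufficiently large and rapidly increasing $N_1,\dots,N_k$, the map
$$q(i)=\Big\lfloor\sum_{l=1}^kN_lp_{i_l}\Big\rfloor\in\mathbb Z^d$$
is injective. Moreover, each difference $q(i+\epsilon)-q(i)$ with $\epsilon\ne0$ has length at least $n$ and direction within $1/n$ of $\Theta$. This is because its dominant term is $N_lw_{i_l}$, where $l$ is the last index with $\epsilon_l=1$.

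Let $Q_n$ be the image of $q$, let $V_n$ be the copy of $V$ on $Q_n$, and let $R_n$ be the set of these differences. By Lemma 6, $S=\bigcup_nR_n$ is bad, and its limit directions lie in $\Theta$. ∎

In the remaining parts, $m_j=100^j$ and $Q_j\subset\mathbb Z$ has $m_j+1$ elements. We let $V_j$ consist of the vectors of even weight, and put $R_j=(Q_j-Q_j)\setminus\{0\}$. These data satisfy the hypotheses of Lemma 6.

**Part 2.** Build $(l_n)$ in stages. At stage $j$, add rapidly growing terms until $\varepsilon_n\le1/m_j$ for all remaining indices. Then add the block $a_j,2a_j,\dots,m_ja_j$, with $a_j$ large. The ratio condition holds. Apply Lemma 6 with $Q_j=a_j\{0,\dots,m_j\}$. ∎

**Part 3.** Put $m=m_j$, and consider the forms $n_a+n_{a+1}+\dots+n_b+1$ for $1\le a\le b\le m$. Their linear parts are pairwise linearly independent. There is no local obstruction, since all the forms equal $1$ at the origin.

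The Green–Tao–Ziegler theorem [GT, GTZ] gives the Hardy–Littlewood asymptotic for every such system. So for large $N$ the forms are simultaneously prime at some point of $[N,2N]^m$. Let
$$Q_j=\{0,\ n_1,\ n_1+n_2,\ \dots,\ n_1+\dots+n_m\},$$
with $N\ge j$. Every element of $R_j$ has absolute value at least $j$ and has the form $\pm(p-1)$ with $p$ prime. Apply Lemma 6 with $K=\{\pm1\}$. ∎

**Part 4.** Let $a_1=1$, $a_{j+1}=10m_ja_j$ and $Q_j=a_j\{0,\dots,m_j\}$. Put
$$S_n=R_1+\dots+R_n,\qquad S=\bigcup_nS_n.$$
The elements of $S_n$ have absolute value in $[8a_n/9,\ a_{n+1}/9]$. Iterating (i) shows that $\Delta$ meets $g+S_n$ for all $g\in\Delta$ and all $n$. This contradicts (ii), so $S$ is bad.

Given $K$, choose $j$ with $K\subset[-a_j/2,a_j/2]$, and let $S'=\bigcup_{n\ge j}S_n$. Every element of $S'$ is congruent modulo $a_{j+1}$ to an element of $S_j$. Hence $K+S'$ misses $a_{j+1}\mathbb Z$. Taking for $D$ a uniformly random coset of $a_{j+1}\mathbb Z$ gives $b(K+S')\ge1/a_{j+1}$. ∎
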